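\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfb}{\mathfrak b}
\newcommand{\LL}{\mathcal L}
\newcommand{\CE}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathrm H}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\TP}{T\!P}

\title{Universal Chern-Simons Forms and Drinfeld Traces}
\author{Claude}
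\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berest, Felder, Patotski, Ramadoss and Willwacher expressed the Drinfeld traces of a DG Lie algebra $\mfa$ in a reductive Lie algebra $\g$ as Chern-Simons forms. We give a short proof of their theorem. The connection in their formula is the image of a connection with values in a resolution of $\mfa$, whose Chern-Simons form restricts on closed forms to a multiple of the dual Hochschild-Kostant-Rosenberg map. The theorem follows by naturality. The argument yields an identity of chain maps and needs neither reductivity of $\g$ nor finiteness conditions on $\mfa$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Motivation}

Let $\mfa$ be a DG Lie algebra and $\g$ a finite-dimensional Lie algebra over a field $k$ of characteristic zero. An invariant polynomial $P$ of degree $r+1$ on $\g$ turns elements of $\mfa$ into functions on the scheme of representations $\mfa\to\g$. The derived form of this construction, introduced in \cite{BFPRW1}, is the \emph{Drinfeld trace}
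\[
\Tr_\g(\mfa):\ \HC^{(r+1)}_\bullet(\mfa)\to \HH_\bullet(\mfa,\g)\ .
\]
It maps a Hodge component of the cyclic homology of $\mathcal U\mfa$ to the representation homology of $\mfa$ in $\g$. The source of this map can be computed from differential forms on a coalgebra $C$ Koszul dual to $\mfa$. The main result of \cite{BFPRW2} (Theorem~3.2 there) says that, in these terms,
\begin{equation}\label{intro1}
\Tr_\g(\mfa)\,=\,\frac{1}{(r+1)!}\,\TP(\theta)\,s^{2r}\ ,
\end{equation}
where $\TP(\theta)$ is the Chern-Simons form of a canonical $\g$-valued connection $\theta$. This formula, inspired by Beilinson \cite{Be}, was later applied to simply connected spaces in \cite{BRY}.

The proof in \cite{BFPRW2}, the only one known to us, passes to the algebra $E$ dual to $C$. It rebuilds the transpose of the trace from cofree Lie coalgebras, and compares it with the Chern-Simons form by evaluating both on chains of the current Lie algebra $\g(\bar E)$ as sums over permutations. This takes up Appendix~A of that paper, and the dualization requires finiteness conditions on $C$.

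In the present paper, we obtain \eqref{intro1} without evaluating either side. Let $\LL\to\mfa$ be the resolution defined by $C$ and $\tau:C\to\LL$ its twisting cochain. We regard $\tau$ as an $\LL$-valued connection and take its Chern-Simons form $\cs(\tau)$ with respect to the \emph{universal} invariant polynomial on $\LL$. Since $\theta$ is the image of $\tau$ under the universal representation, naturality gives
\begin{equation}\label{intro2}
\TP(\theta)\,=\,\Tr_\g\circ\cs(\tau)
\end{equation}
at the level of chains. What remains is a statement about $\cs(\tau)$ in which $\g$ and $P$ do not occur. On closed forms only one term of $\cs(\tau)$ survives, and this term is $(r+1)!$ times the formula that defines the dual Hochschild-Kostant-Rosenberg (co-HKR) map.

The paper is organized as follows. Section~\ref{S2} defines the identifications implicit in \eqref{intro1}. Section~\ref{S3} contains the proof (see Theorem~\ref{main}). The statement of the theorem presupposes that the co-HKR map is a quasi-isomorphism. This classical fact is quoted in \cite{BFPRW2} from \cite{L}, and a reader who accepts it can stop at the end of Section~\ref{S3}. Appendix~\ref{App} derives it from the same form $\cs(\tau)$, in the generality we need. No lemma or theorem of \cite{BFPRW2} is used.

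Several of the ideas have earlier sources. Two devices come from the proof of \cite[Theorem~A.3]{BFPRW2}: retaining only the leading term of the Chern-Simons form, and working with the HKR map in place of its inverse. Connections and curvatures in convolution algebras were introduced into cyclic homology by Quillen \cite{Q}. The universal invariant bilinear form is due to Drinfeld \cite{Dr}. Chern-Simons forms with values in it (the case $r=1$) were used by Alekseev, Naef, Xu and Zhu \cite{ANXZ} to solve descent equations for all $\g$ at once. The appendix applies Cartan's transgression argument \cite{Ca} to a free Lie algebra; related descriptions of the cyclic homology of enveloping algebras go back to Feigin and Tsygan \cite{FT} and Kassel \cite{Ka}. Our contribution is the factorization \eqref{intro2} and the identification of $\cs(\tau)$ with the co-HKR map.

\subsection*{Notation}
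Gradings are homological and may be unbounded. The Koszul sign rule is in force, and $s$ raises degrees by one. A chain map of odd degree anticommutes with the differentials. The symmetric coalgebra $\Sym^c(W)$ carries the unshuffle coproduct, and a bar over a coalgebra denotes the kernel of its counit. The integer $r\ge0$ is fixed throughout. References to \cite{BFPRW1,BFPRW2} follow the arXiv numbering.

\section{The de Rham coalgebra and cyclic homology}\label{S2}

Let $C=(\Sym^c(W),\delta)$ be a DG coalgebra with $\delta(1)=0$, where $W$ is an arbitrary graded vector space. In this section, we recall two models for the cyclic homology of $C$ and the map that relates them, with the normalizations of \cite{BFPRW2}.

\subsection{Differential forms}
The \emph{de Rham coalgebra} of $C$ is
\[
\DR(C):=\Sym^c(W\oplus sW)=\bigoplus_{p\ge0}\Omega^p\ ,\qquad
\Omega^p:=\Sym(W)\otimes\Sym^p(sW)\ ,
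\]
with differential $d+\delta$. Here $d$ is the coderivation given by $sw\mapsto w$, $w\mapsto0$, and $\delta$ is extended from $\Omega^0=C$ to the unique coderivation that preserves the form degree $p$ and anticommutes with $d$. The construction is functorial in $C$. If $h$ is the derivation $w\mapsto sw$, $sw\mapsto0$, then $dh+hd=n$ on $\Sym^n(W\oplus sW)$. Hence $\overline{\DR}(C)$ is acyclic for $d$ (the Poincar\'e lemma).

Put $\bar\Omega^0:=\bar C$ and $\bar\Omega^p:=\Omega^p$ for $p>0$, and consider the subcomplexes
\[
\DR_{\le r}(C):=\bigoplus_{p\le r}\bar\Omega^p\ ,\qquad
Z_r(C):=\Ker\,(d|_{\bar\Omega^r})\ .
\]
The complex denoted $\mathrm{CC}^{-,(r)}[\DR^\bullet(C)]$ in \cite{BFPRW2} is $\DR_{\le r}(C)[-2r]$, and $s^{2r}$ is the map that undoes this shift. We omit shifts from the notation for other maps.

We will use the following standard fact twice.

\begin{lemma}\label{stair}
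Let $X$ and $Y$ be complexes with an extra grading by integers $\ell\ge0$ and with differentials of the form $D_0+D_1$, where $D_i$ raises $\ell$ by $i$. If a chain map $f:X\to Y$ preserves $\ell$ and is a quasi-isomorphism for $D_1$, then it is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Grade the cone of $f$ so that $f$ raises $\ell$ by one. The cone is then a complex of the same kind, acyclic for $D_1$. The top component of a cycle is a $D_1$-cycle, hence of the form $D_1y$. Subtracting $(D_0+D_1)y$ lowers the top value of $\ell$, and after finitely many steps nothing is left.
\end{proof}

Taking $\ell=r-p$ and $D_1=d$, we see from the Poincar\'e lemma that the inclusion $\iota:Z_r(C)\to\DR_{\le r}(C)$ is a quasi-isomorphism.

\subsection{The cyclic complex}
A \emph{twisting cochain} from $C$ to a DG Lie algebra $(M,\partial)$ is a map $\alpha:C\to M$ of degree $-1$ such that $\alpha(1)=0$ and
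\begin{equation}\label{MC}
\partial\alpha+\alpha\delta+\tfrac12[\alpha,\alpha]=0\ .
\end{equation}
The bracket is defined by convolution. We always extend $\alpha$ to $\DR(C)$ by zero on forms of degree $p>0$.

Let $V:=s^{-1}\bar C$, and let $\tau:C\to V$ be the canonical map. The cobar construction $\LL$ of $C$ is the free graded Lie algebra on $V$, with the differential for which $\tau$ is a twisting cochain. Its enveloping algebra is the tensor algebra $R=T(V)$.

For a DG Lie algebra $M$, put
\[
\lambda^{(r+1)}(M):=\Sym^{r+1}(M)/[M,\Sym^{r+1}(M)]\ ,
\]
and write $\langle x_0,\dots,x_r\rangle$ for the class of $x_0\cdots x_r$. By the Poincar\'e-Birkhoff-Witt theorem, the maps
\[
\sym\,\langle x_0,\dots,x_r\rangle=\frac1{(r+1)!}\sum_{\sigma}\pm\,x_{\sigma(0)}\cdots x_{\sigma(r)}
\]
identify $\bigoplus_{r\geq 0}\lambda^{(r+1)}(\LL)$ with $R_\natural:=R/(k+[R,R])$.

The reduced Connes complex of $C$, shifted down by one, consists of the cyclically invariant tensors in $\bigoplus_{n\ge1}V^{\otimes n}$. It is identified with $R_\natural$ by the operator $N$ that sums the $n$ cyclic permutations on $V^{\otimes n}$ (see \cite[\S1]{Q}). Its $r$-th Hodge component is the summand corresponding to $\lambda^{(r+1)}(\LL)$ (see \cite[Proposition~7.4]{BFPRW1}); we may take this as the definition. Thus we have an isomorphism of complexes
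\begin{equation}\label{kappa}
\kappa:=N\circ\sym:\ \lambda^{(r+1)}(\LL)\ \xrightarrow{\ \cong\ }\ \overline{\mathrm C}{}^{\lambda,(r)}(C)[-1]\ .
\end{equation}
The homology of $\overline{\mathrm C}{}^{\lambda,(r)}(C)$ is denoted $\rHC^{(r)}_\bullet(C)$.

\subsection{The co-HKR map}
Put $\varphi:=\tau\circ d:\DR(C)\to V$, a map of degree $-2$. The transpose of the HKR map $(a_0,\dots,a_r)\mapsto\frac1{r!}\,a_0\,da_1\cdots da_r$ is the \emph{co-HKR map}
\begin{equation}\label{coHKR}
I:\ Z_r(C)\to V^{\otimes(r+1)}\ ,\qquad I(\omega):=\frac1{r!}\,(\tau\varphi^r)(\omega)\ ,
\end{equation}
where the product $\tau\varphi^r$ is taken in the convolution algebra $\Hom(\DR(C),R)$.

\begin{lemma}\label{symm}
For $\omega\in Z_r(C)$, the tensor $(\tau\varphi^r)(\omega)$ is symmetric.
\end{lemma}

\begin{proof}
Since $\DR(C)$ is cocommutative and $\varphi$ is even, a permutation of the tensor factors carries $\tau\varphi^r$ to one of the maps $\varphi^i\tau\varphi^{r-i}$. The operator $d^*f:=-(-1)^{|f|}f\circ d$ is a derivation of the convolution algebra, with $d^*\tau=\varphi$ and $d^*\varphi=0$. Hence, for $0\le i<r$,
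\[
\varphi^{i+1}\tau\varphi^{r-i-1}-\varphi^i\tau\varphi^{r-i}=d^*(\varphi^i\tau\tau\varphi^{r-i-1})\ ,
\]
and the right-hand side vanishes on $\Ker\,d$.
\end{proof}

In particular, $I$ takes values in the $r$-th Hodge component. By the HKR theorem, it is a quasi-isomorphism onto that component (see \cite[\S5.4]{L} for the dual statement, or Theorem~\ref{HKR} below). As in \cite[\S2.3]{BFPRW2}, we write $\varepsilon$ for the inverse of $I$ on homology.\footnote{This inverse is described there as the transpose of the antisymmetrization map $a_0\,da_1\cdots da_r\mapsto\sum_\sigma\pm(a_0,a_{\sigma(1)},\dots,a_{\sigma(r)})$. The two descriptions agree because antisymmetrization followed by the HKR map is the identity.}

\section{Universal Chern-Simons forms and Drinfeld traces}\label{S3}

\subsection{Drinfeld traces}
We recall the definitions of \cite{BFPRW1}. Let $\mfa$ be a DG Lie algebra Koszul dual to $C$, that is, one equipped with a quasi-isomorphism $\LL\to\mfa$. Every $\mfa$ arises in this way, since one may take for $C$ its Chevalley-Eilenberg coalgebra. The resolution $\LL$ computes
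\[
\HC^{(r+1)}_\bullet(\mfa)=\HH_\bullet[\lambda^{(r+1)}(\LL)]\ .
\]

Let $\g$ be a finite-dimensional Lie algebra, with dual bases $\{\xi_a\}$ of $\g$ and $\{\xi_a^*\}$ of $\g^*$. As $\LL$ is free on $V$, its representation algebra is $B:=\Sym(\g^*\otimes V)$, and the universal representation is the Lie algebra map
\[
\rho:\ \LL\to B\otimes\g\ ,\qquad \rho(v)=\sum_a(\xi^*_a\otimes v)\otimes\xi_a\quad(v\in V)\ .
\]
The differential of $B$ is the one for which $\rho$ is a chain map, or equivalently, for which $\rho\circ\tau$ satisfies \eqref{MC}. This is the Chevalley-Eilenberg differential of the Lie coalgebra $\g^*(\bar C)=\g^*\otimes\bar C$. Thus
\[
\HH_\bullet(\mfa,\g)=\HH_\bullet(B)=\HH_\bullet(\g^*(\bar C);k)\ .
\]

An invariant polynomial $P$ of degree $r+1$ on $\g$ is a linear form on $\lambda^{(r+1)}(\g)$. It extends to the chain map
\[
P_B:\ \lambda^{(r+1)}(B\otimes\g)\to B\ ,\qquad
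\langle b_0\otimes x_0,\dots,b_r\otimes x_r\rangle\mapsto b_0\cdots b_r\,P(x_0\cdots x_r)\ .
\]
The \emph{Drinfeld trace} $\Tr_\g(\mfa)$ is the map induced on homology by
\begin{equation}\label{trace}
\Tr_\g:=P_B\circ\lambda^{(r+1)}(\rho):\ \lambda^{(r+1)}(\LL)\to B\ .
\end{equation}

\subsection{Universal Chern-Simons forms}
Let $M$ be any DG Lie algebra. Then $\Hom(\DR(C),M)$ is a DG Lie algebra under convolution, with differential $Df=\partial f-(-1)^{|f|}f\circ(d+\delta)$. For elements $f_0,\dots,f_r$ of this Lie algebra, let $\langle f_0,\dots,f_r\rangle$ be the composite
\[
\DR(C)\xrightarrow{\ \Delta\ }\DR(C)^{\otimes(r+1)}\xrightarrow{f_0\otimes\cdots\otimes f_r}M^{\otimes(r+1)}\twoheadrightarrow\lambda^{(r+1)}(M)\ .
\]
This pairing satisfies the Leibniz rule for $D$. It is graded symmetric and ad-invariant because $\Delta$ is cocommutative. An exponent inside the brackets will indicate a repeated argument.

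A \emph{connection} is an element $\alpha\in\Hom(\DR(C),M)$ of degree $-1$, and its curvature is $F_\alpha:=D\alpha+\frac12[\alpha,\alpha]$. We define the \emph{universal Chern-Simons form} of $\alpha$ by
\begin{equation}\label{cs}
\cs(\alpha):=(r+1)\int_0^1\langle\alpha,F_{t\alpha}^{\,r}\rangle\,dt\ ,\qquad
F_{t\alpha}=tF_\alpha+\tfrac12(t^2-t)[\alpha,\alpha]\ .
\end{equation}
This is a map $\DR(C)\to\lambda^{(r+1)}(M)$ of degree $-2r-1$. It is built from differentials, coproducts and brackets alone. Therefore, for any map of DG Lie algebras $f:M\to M'$ and any map of DG coalgebras $g:C'\to C$,
\begin{equation}\label{nat}
\cs(f\circ\alpha\circ\DR(g))=\lambda^{(r+1)}(f)\circ\cs(\alpha)\circ\DR(g)\ .
\end{equation}

Part (a) of the next lemma is the classical identity of Chern and Simons \cite{CS}, with its usual proof.

\begin{lemma}\label{cslemma}
{\rm(a)} For every connection $\alpha$, we have $D\,\cs(\alpha)=\langle F_\alpha^{r+1}\rangle$.

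{\rm(b)} If $\alpha$ is a twisting cochain, then $F_\alpha=\alpha\circ d$, and $\cs(\alpha)$ restricts to a chain map on $\DR_{\le r}(C)$. On $\Omega^r$, it equals $\langle\alpha,F_\alpha^r\rangle$.
\end{lemma}

\begin{proof}
(a) Put $D_t:=D+[t\alpha,-]$. Then $D_t\alpha=\frac{d}{dt}F_{t\alpha}$, and $D_tF_{t\alpha}=0$ by the Bianchi identity. By invariance of the pairing,
\[
(r+1)\,D\langle\alpha,F_{t\alpha}^{\,r}\rangle=(r+1)\,\langle D_t\alpha,F_{t\alpha}^{\,r}\rangle=\frac{d}{dt}\langle F_{t\alpha}^{\,r+1}\rangle\ .
\]
Now integrate over $[0,1]$.

(b) We have $F_\alpha=\partial\alpha+\alpha\delta+\frac12[\alpha,\alpha]+\alpha d=\alpha d$ by \eqref{MC}. Thus $F_\alpha$ is supported on $\Omega^1$, while $\alpha$ and $[\alpha,\alpha]$ are supported on $\Omega^0$. It follows that $\langle F_\alpha^{r+1}\rangle$ vanishes on $\DR_{\le r}(C)$, so $\cs(\alpha)$ is a chain map there by (a). It also follows that the term $\langle\alpha,[\alpha,\alpha]^{r-p},F_\alpha^p\rangle$ of \eqref{cs} is supported on $\Omega^p$. For $p=r$, its coefficient is $(r+1)\int_0^1t^r\,dt=1$.
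\end{proof}

\subsection{Main theorem}
The connection considered in \cite{BFPRW2} lives on the commutative DG algebra $\mathcal A:=\Hom(\DR(C),B)$. It is the element $\theta$ of $\mathcal A\otimes\g=\Hom(\DR(C),B\otimes\g)$ that vanishes on $\Omega^p$ for $p>0$ and is given on $C$ by
\[
\theta(c)=\sum_a(\xi_a^*\otimes s^{-1}\bar c)\otimes\xi_a\ ,\qquad\text{that is,}\qquad\theta=\rho\circ\tau\ .
\]
Its Chern-Simons form in the usual sense is
\[
\TP(\theta):=(r+1)\int_0^1P(\theta\cdot F_{t\theta}^{\,r})\,dt=P_B\circ\cs(\theta)\ \in\ \mathcal A\ .
\]
By Lemma~\ref{cslemma}(b), $\TP(\theta)$ is a chain map on $\DR_{\le r}(C)$.

The following result is \cite[Theorem~3.2]{BFPRW2}, where $W$ is assumed to be finite-dimensional, $\delta$ to have finitely many Taylor components, and $\g$ to be reductive.

\begin{theorem}\label{main}
Let $\mfa$ be Koszul dual to $C=(\Sym^c(W),\delta)$, let $\g$ be a finite-dimensional Lie algebra, and let $P$ be an invariant polynomial of degree $r+1$ on $\g$. Then the diagram
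\[
\xymatrix@C=2.4em@R=2.8em{
\HC^{(r+1)}_\bullet(\mfa)\ar[r]^-{\kappa}_-{\cong}\ar[d]_{\Tr_\g(\mfa)}&
\rHC^{(r)}_{\bullet+1}(C)\ar[r]^-{\iota\circ\varepsilon}_-{\cong}&
\HH_{\bullet+1}(\mathrm{CC}^{-,(r)}[\DR^\bullet(C)])\ar[d]^{\frac1{(r+1)!}\TP(\theta)s^{2r}}\\
\HH_\bullet(\mfa,\g)\ar@{=}[rr]&&\HH_\bullet(\g^*(\bar C);k)}
\]
is commutative. More precisely, the following identities hold at the level of chains:
\begin{align}
\TP(\theta)&=\Tr_\g\circ\cs(\tau)\ ,\label{id1}\\
\kappa\circ\cs(\tau)\circ\iota&=(r+1)!\,I\ .\label{id2}
\end{align}
\end{theorem}

\begin{proof}
By \eqref{nat} and \eqref{trace},
\[
\TP(\theta)=P_B\circ\cs(\rho\circ\tau)=P_B\circ\lambda^{(r+1)}(\rho)\circ\cs(\tau)=\Tr_\g\circ\cs(\tau)\ ,
\]
which is \eqref{id1}.

Next, let $\omega\in Z_r(C)$. By Lemma~\ref{cslemma}(b), $F_\tau=\varphi$, and $\cs(\tau)(\omega)=\langle\tau,\varphi^r\rangle(\omega)$. This is the class in $\lambda^{(r+1)}(\LL)$ of the tensor $(\tau\varphi^r)(\omega)=r!\,I(\omega)$. That tensor is symmetric by Lemma~\ref{symm}, so it is fixed by $\sym$ and multiplied by $r+1$ under $N$. This proves \eqref{id2}.

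Finally, we pass to homology, where $I\varepsilon=\mathrm{id}$. Composing \eqref{id2} with $\kappa^{-1}$ on the left and $\varepsilon\kappa$ on the right gives $\cs(\tau)\,\iota\,\varepsilon\,\kappa=(r+1)!\,\mathrm{id}$. By \eqref{id1}, we conclude that $\TP(\theta)\,\iota\,\varepsilon\,\kappa=(r+1)!\,\Tr_\g(\mfa)$.
\end{proof}

Combining Theorem~\ref{main} with Lemma~\ref{cslemma}(b), we recover \cite[Corollary~3.1]{BFPRW2} as an equality of chains.

\begin{corollary}
For every $\omega\in Z_r(C)$,
\[
\Tr_\g\big(\kappa^{-1}I(\omega)\big)=\frac1{(r+1)!}\,P(\theta\cdot F_\theta^{\,r})(\omega)\ .
\]
\end{corollary}

\begin{example}
The one-dimensional Lie algebra illustrates the normalizations. Let $W=kc$ with $|c|=1$, and put $x=\tau(c)$ and $u=sc$. Then $\mfa=\LL=kx$ and $B=k[\g]$, and $X=\rho(x)$ is the generic element of $\g$. For $\omega=d(u^{r+1})=(r+1)\,cu^r$, we find
\[
I(\omega)=(r+1)\,x^{\otimes(r+1)}=\kappa\langle x^{r+1}\rangle\ ,\qquad \TP(\theta)(\omega)=(r+1)!\,P(X^{r+1})\ .
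\]
Both sides of the corollary are therefore equal to the function $P$ on $\g$.
\end{example}

\appendix
\section{The Weil coalgebra and the co-HKR map}\label{App}

In this appendix, we prove that $I$ is a quasi-isomorphism. The proof of \eqref{id2} did not use this fact. Since $\iota$ is a quasi-isomorphism and $\kappa$ is an isomorphism, \eqref{id2} reduces it to the following statement.

\begin{theorem}\label{HKR}
The map $\cs(\tau):\DR_{\le r}(C)\to\lambda^{(r+1)}(\LL)$ is a quasi-isomorphism.
\end{theorem}

\subsection{Transgression for free Lie algebras}
For a DG Lie algebra $M$, let $\CE(M)=(\Sym^c(sM),\delta)$ be its Chevalley-Eilenberg coalgebra, with twisting cochain $\pi_M(sx)=x$. The \emph{Weil coalgebra} of $M$ is
\[
\WW(M):=\DR(\CE(M))=\Sym^c(sM\oplus s^2M)\ ,
\]
and we put $\WW_{\le r}(M):=\DR_{\le r}(\CE(M))$. The maps $\pi_M$ and $F_{\pi_M}$ are the projections onto $sM$ and $s^2M$, followed by desuspension. Equation \eqref{MC} and the Bianchi identity thus determine the coderivation $\delta$. They show that $(\Omega^p,\delta)$ is the Chevalley-Eilenberg complex of $M$ with coefficients in the adjoint module $\Sym^p(s^2M)$.

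\begin{lemma}\label{free}
If $M$ is a free graded Lie algebra with zero differential, then $\cs(\pi_M):\WW_{\le r}(M)\to\lambda^{(r+1)}(M)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
In this proof we ignore the internal grading of $M$, except in signs, and place $sM$ and $s^2M$ in degrees $1$ and $2$. Both $d$ and $\delta$ then have degree $-1$. The complex $\overline\WW(M)$ is acyclic: filtering it by the number of factors removes $\delta$, and the Poincar\'e lemma applies. Hence, for $Q:=\overline\WW(M)/\WW_{\le r}(M)$, the connecting maps
\[
\beta:\ \HH_{n+1}(Q)\to\HH_n(\WW_{\le r}(M))
\]
are bijective.

As $\mathcal UM$ is a tensor algebra, the homology of $M$ with any coefficients vanishes above degree $1$. So $(\bar\Omega^p,\delta)$ has no homology above degree $2p+1$, and $\WW_{\le r}(M)$ has none above degree $2r+1$. On the other hand, $Q$ vanishes below degree $2r+2$. The homology of $Q$ is therefore concentrated in degree $2r+2$, where it is
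\[
\mathrm{Coker}\big[\,\delta:\ sM\otimes\Sym^{r+1}(s^2M)\to\Sym^{r+1}(s^2M)\,\big]=\lambda^{(r+1)}(M)\ .
\]
For $y=s^2x_0\cdots s^2x_r$, the class $\beta[y]$ is represented by $(d+\delta)y$. By Lemma~\ref{cslemma}(a),
\[
\cs(\pi_M)\big((d+\delta)y\big)=\langle F_{\pi_M}^{r+1}\rangle(y)=(r+1)!\,\langle x_0,\dots,x_r\rangle\ .
\]
Thus $\cs(\pi_M)\circ\beta=(r+1)!\,\mathrm{id}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{HKR}}
We first reduce to the case $\delta=0$. Let $\ell$ count the letters from $V$ in $\lambda^{(r+1)}(\LL)$, and put $\ell:=2r+1-p$ on $\bar\Omega^p$. On $\bar\Omega^p$, the map $\cs(\tau)$ is a multiple of $\langle\tau,[\tau,\tau]^{r-p},\varphi^p\rangle$, so it preserves $\ell$ and does not depend on $\delta$. On both complexes, the part of the differential induced by $\delta$ preserves $\ell$, while the rest raises $\ell$ by one and does not depend on $\delta$. By Lemma~\ref{stair}, we may assume that $\delta=0$.

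Now $C=\CE(\mfb)$, where $\mfb=s^{-1}W$ is abelian. The cobar construction is left adjoint to $\CE$. Its unit $\eta:C\to\CE(\LL)$ and counit $q:\LL\to\mfb$ satisfy
\[
\pi_\LL\circ\eta=\tau\ ,\qquad \CE(q)\circ\eta=\mathrm{id}_C\ .
\]
The counit is a quasi-isomorphism. This is true for every DG Lie algebra in characteristic zero \cite[Proposition~3.3.2]{Hi}, and for $\mfb$ it is the Koszul property of the symmetric algebra. Filtering by the number of factors, we see that $q$ induces a quasi-isomorphism on each $(\bar\Omega^p,\delta)$, and hence from $\WW_{\le r}(\LL)$ to $\WW_{\le r}(\mfb)=\DR_{\le r}(C)$. Its right inverse
\[
\DR(\eta):\ \DR_{\le r}(C)\to\WW_{\le r}(\LL)
\]
is then a quasi-isomorphism as well. By \eqref{nat}, we have $\cs(\tau)=\cs(\pi_\LL)\circ\DR(\eta)$, so it remains to treat $\cs(\pi_\LL)$.

Since the differential of $C$ is zero, $\cs(\pi_\LL)$ splits as a direct sum according to the number of letters from $W$. On each summand, the filtration by the number of letters from $V$ is finite. The differential of $\LL$ raises the latter number, whereas $\cs(\pi_\LL)$ and the remaining terms of the differentials preserve it. The associated graded map is therefore $\cs(\pi_M)$, where $M$ is $\LL$ with zero differential. This is a quasi-isomorphism by Lemma~\ref{free}.\qed

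\end{document}
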